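\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uB}{\mathrm{uB}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ADR}{\mathsf{AD}_{\bbR}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\pow}{\mathcal{P}}
\DeclareMathOperator{\p}{p}
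\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A sealed model of $\AD$ in which every set of reals is $\uB$]
{A sealed model of the Axiom of Determinacy in which every set of reals is universally Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson, Sargsyan and Wilson built a model of $\ZF+\ADR+{}$``every set of reals is universally Baire'' in the symmetric collapse of a limit of Woodin cardinals and strong cardinals. From the same hypothesis, which is optimal, we show that their conclusion holds in every further set-generic extension, for a model containing all the reals of that extension. Once the reals of the symmetric collapse have been made countable, the model embeds elementarily into its counterpart in each later extension. The proof uses generic ultraproducts given by canonical expansions of universally Baire sets. The method also proves a conjecture of Larson, Sargsyan and Wilson and answers a question of Schindler and Yasuda.
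\end{abstract}

\maketitle

\section{Introduction}

A universally Baire set of reals $A$ has a canonical expansion $A^H$ to each set-generic extension $V[H]$, and much of the interest of the notion lies in how closely $A^H$ resembles $A$. Woodin showed that if there is a proper class of Woodin cardinals, then $L(A,\bbR)$ embeds elementarily into $L(A^H,\bbR^{V[H]})$. His Sealing Theorem gives such embeddings for the model constructed from all universally Baire sets, after a supercompact cardinal has been collapsed (see \cite{LarST,MS}). In this paper we prove a theorem of this kind for the model of Larson, Sargsyan and Wilson \cite{LSW}, using only the large cardinals needed to build that model.

We write $\bbR$ for $\omega^\omega$, $\bbR_H$ for the set of reals of the extension by $H$, and $\uB$ for the class of universally Baire sets. Given $\Gamma\subseteq\uB$, we let $\Gamma_H$ be the class of sections of the sets $A^H$, for $A\in\Gamma$. The model $L^F(\Gamma)$ is constructed from $\bbR$ and $\Gamma$ relative to a predicate describing the canonical expansions of the members of $\Gamma$.

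Let $\lambda$ be a limit of Woodin cardinals and of strong cardinals, and let $V(\bbR^*_G)$ be the symmetric extension given by a generic $G\subseteq\Col(\omega,{<}\lambda)$. The main theorem of \cite{LSW} says that in $V(\bbR^*_G)$ the model $L^F(\Hom^*_G)$ has $\Hom^*_G$ as its collection of sets of reals, and satisfies $\ADR+{}$``every set of reals is universally Baire.'' M\"uller \cite{Mul} showed that the consistency strength of the hypothesis cannot be lowered. Our main theorem, stated in Section \ref{sec-main}, keeps the hypothesis and strengthens the conclusion in two ways.
\begin{itemize}
\item The conclusion holds in \emph{every} generic extension of $V(\bbR^*_G)$, for a model containing \emph{all} reals of the extension. These extensions include the $\ZFC$ model $V[G]$ and all of its generic extensions.
\item As soon as $\bbR^*_G$ is countable, the model is \emph{sealed}: it embeds elementarily into its counterpart in every further extension. In general, the sealed models are exactly those in which $\Theta$ is regular or has cofinality $\omega$.
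\end{itemize}
Together with M\"uller's theorem, this gives the following.

\begin{thm}\label{thm-con}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC+{}$``some cardinal is a limit of Woodin cardinals and of strong cardinals.''
\item $\ZF+\ADR+{}$``every set of reals is universally Baire''${}+{}$``for every set-generic $H$ there is an elementary embedding $j$ of $V$ into an inner model of $V[H]$ containing $\bbR_H$, with $j(A)=A^H$ for all $A\subseteq\bbR$.''
\item $\ZFC+{}$``there is $\Gamma\subseteq\uB$ such that, for all consecutive set-generics $H$ and $K$, the model $L^F(\Gamma_H)^{V[H]}$ has $\Gamma_H$ as its collection of sets of reals, satisfies that $\ADR$ holds and every set of reals is universally Baire, and embeds elementarily into $L^F(\Gamma_{H*K})^{V[H*K]}$ by a map sending each $B\in\Gamma_H$ to $B^K$.''
\end{enumerate}
\end{thm}

The embeddings are uniformly definable ultrapower maps, and their elementarity is asserted as a schema.

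A class of universally Baire sets is \emph{productive} if it is closed under complements and projections, and canonical expansion commutes with projection. Schindler and Yasuda \cite{SY} asked whether productivity follows from $\AD^++\ADR+{}$``$\Theta$ is regular''${}+{}$``every set of reals is universally Baire.'' Part (1) of the next theorem answers this question. Parts (1) and (2) prove the conjecture made in \cite[Remark 9.6]{LSW}.

\begin{thm}\label{thm-conj}
Assume $\ZF+{}$``every set of reals is universally Baire.''
\begin{enumerate}
\item The class $\uB$ is productive.
\item If $\AD$ holds, then for each $A\subseteq\bbR$ and all consecutive set-generics $H$ and $K$ there is an elementary embedding
\[ j\colon L(A^H,\bbR_H)\to L(A^{H*K},\bbR_{H*K})\]
which fixes each real and sends $A^H$ to $A^{H*K}$.
\end{enumerate}
\end{thm}

Section \ref{sec-exp} treats canonical expansions, and Section \ref{sec-ult} introduces the generic ultrapowers. Section \ref{sec-models} contains the central argument, which represents $L^F(\Gamma_H)$ as an ultraproduct of inner models of $L^F(\Gamma)$. The main theorem is proved in Section \ref{sec-main}, apart from a wellfoundedness lemma which is postponed to Section \ref{sec-prec}. Section \ref{sec-LAR} proves Theorem \ref{thm-conj}. Numbered references to \cite{LSW} follow the arXiv version.

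\begin{rem}
The theorem of \cite{LSW} is an input to our proof. It was strengthened earlier by Schindler and Yasuda \cite{SY}, who showed that if $V$ is self-iterable and $\lambda$ is also inaccessible, then $\Theta$ is regular in the model and $\uB$ is productive there. Our theorem does not give Woodin's Sealing itself, because $\Gamma_H$ need not contain every universally Baire set of the extension. That principle is much stronger in consistency strength (see Sargsyan and Trang \cite{ST}).
\end{rem}

\begin{rem}
The ultrafilters $\{A : x\in A^H\}$, for generic reals $x$, are not new. They are used for $L(A,\bbR)$ in arguments of Woodin presented by Farah \cite{Far}, and generic embeddings of determinacy models go back to Kechris and Woodin \cite{KW}. Passing from uniformizing functions to projective absoluteness is a familiar device in $\ZFC$, and Lemma \ref{lem-C} is the usual closure argument for the Solovay sequence. The points to be settled here are that {\L}o\'s's theorem can fail for the full ultrapower when $\Theta$ is singular, and that wellfoundedness has to be proved without $\DC$.
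\end{rem}

\section{Canonical expansions}\label{sec-exp}

Through the end of Section \ref{sec-models} our base theory is $\ZF$. Generic means set-generic, and the ground model may be used as a predicate in its extensions. We identify $\bbR^k$ and $\bbR^\omega$ with $\bbR$ by recursive homeomorphisms, writing $\langle a,b\rangle$ and $(a)_n$ for the coding and decoding maps. The real with constant value $n$ is $\bar n$, and $A_a=\{b : \langle a,b\rangle\in A\}$.

\begin{defn}
Trees $T,\tilde T$ on $\omega\times\Ord$ are \emph{$\bbP$-absolutely complementing} if the poset $\bbP$ forces $\p[T]=\bbR\setminus\p[\tilde T]$. A set $A$ is \emph{universally Baire} if for each $\bbP$ there is such a pair with $A=\p[T]$. For generic $H\subseteq\bbP$, we then put $A^H=\p[T]^{V[H]}$.
\end{defn}

The set $A^H$ does not depend on the pair \cite[Lemma 2.6]{LSW}. We have $A^H\cap V=A$ and $(\bbR\setminus A)^H=\bbR_H\setminus A^H$. The following absoluteness property is standard.

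\begin{lem}\label{lem-abs}
Let $A_0,\dots,A_{k-1}$ be universally Baire, let $i\colon\omega\to k$, and let $Q$ be a $\Sigma^1_1$ formula with a real parameter, all in $V$. If $V[H]$ has a real $z$ satisfying $Q$ with $(z)_n\in A_{i(n)}^H$ for all $n$, then $V$ has a real $z$ satisfying $Q$ with $(z)_n\in A_{i(n)}$ for all $n$.
\end{lem}

\begin{proof}
Fix trees $T_0,\dots,T_{k-1}$ giving the expansions. In $V$, form the tree of attempts to build $z$, a witness to $Q(z)$, and branches witnessing $(z)_n\in\p[T_{i(n)}]$ for each $n$. Leftmost branches show that this tree is illfounded in $V[H]$. It is a tree on a wellordered set, so it has a branch in $V$.
\end{proof}

For the rest of this section and the next, $M$ is an inner model containing $\bbR$ in which every relation on the reals can be uniformized. We put $\Gamma=\pow(\bbR)\cap M$ and assume that $\Gamma\subseteq\uB$.

\begin{lem}\label{lem-hom}
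Let $H$ be generic.
\begin{enumerate}
\item The map $A\mapsto A^H$ on $\Gamma$ preserves the Boolean operations, commutes with preimages under continuous functions from $V$, and sends each closed set to its reinterpretation.
\item If $\langle A_n : n<\omega\rangle\in M$ is a sequence of sets of reals, then $(\bigcup_nA_n)^H=\bigcup_nA_n^H$.
\item If $R\subseteq\bbR^2$ is in $\Gamma$, then $(\dom R)^H=\dom(R^H)$.
\end{enumerate}
\end{lem}

\begin{proof}
A counterexample in $V[H]$ to one of the identities in (1) would give one in $V$, by Lemma \ref{lem-abs} applied to the sets involved and their complements.

For (2), let $B=\{\langle\bar n,a\rangle : a\in A_n\}$. By (1), $A_n^H=(B^H)_{\bar n}$, and this set is contained in $(\bigcup_nA_n)^H$. No $a\in\bigcup_nA_n$ satisfies $\langle\bar n,a\rangle\notin B$ for all $n$. Lemma \ref{lem-abs} now gives the other inclusion.

For (3), let $D=\dom R$. Since $R\subseteq D\times\bbR$, part (1) gives $\dom(R^H)\subseteq D^H$. For the converse, let $u\in M$ uniformize $R$, and put
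\[ D_{n,m}=\{a\in D : u(a)(n)=m\},\qquad B=\{\langle\bar n,\bar m,a\rangle : a\in D_{n,m}\}.\]
Fix $x\in D^H$. By (1) and (2), for each $n$ there is exactly one $m$ with $x\in D_{n,m}^H$. Let $y(n)$ be this $m$. Then $y\in\bbR_H$, and $\langle\bar n,\overline{y(n)},x\rangle\in B^H$ for all $n$. In $V$ there is no pair $(a,b)\notin R$ with $\langle\bar n,\overline{b(n)},a\rangle\in B$ for all $n$, since the latter condition says that $b=u(a)$. By Lemma \ref{lem-abs}, $(x,y)\in R^H$.
\end{proof}

\begin{defn}
Let $\Phi(a_1,\dots,a_k)$ be a condition on reals whose extension is in $\Gamma$. We say that $\Phi$ \emph{holds at} $\vec x\in\bbR_H^k$ if $\vec x\in\{\vec a : \Phi(\vec a)\}^H$.
\end{defn}

By Lemma \ref{lem-hom}(1), this notion respects implications true in $V$, propositional connectives, dummy variables, and the pairing of variables. We use these facts without comment.

\begin{defn}
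We let $\Gamma_H=\{(A^H)_x : A\in\Gamma,\ x\in\bbR_H\}$.
\end{defn}

A $\bbP*\dot{\mathbb Q}$-absolutely complementing pair is $\bbP$-absolutely complementing, and in the $\bbP$-extension its sections are $\mathbb Q$-absolutely complementing. Hence $\Gamma_H\subseteq\uB^{V[H]}$, and for every $V[H]$-generic $K$,
\begin{equation}\label{eq-twostep}
((A^H)_x)^K=(A^{H*K})_x .
\end{equation}
Since $A^H\in\Gamma_H$ for each $A\in\Gamma$, and two parameters can be paired into one, it follows that $(\Gamma_H)_K=\Gamma_{H*K}$.

\section{Generic ultrapowers}\label{sec-ult}

Consider pairs $(f,x)$, where $f\in M$ is a function with domain $\bbR^V$ and $x\in\bbR_H$. Define
\begin{align*}
(f,x)=^*(g,y)&\iff f(a)=g(b)\text{ holds at }(x,y),\\
(f,x)\in^*(g,y)&\iff f(a)\in g(b)\text{ holds at }(x,y).
\end{align*}
Then $=^*$ is a congruence for $\in^*$. Any finitely many pairs are equivalent to pairs with a common second coordinate. Both relations are unchanged by further forcing.

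Each $\in^*$-predecessor of $(g,y)$ is equivalent to a pair whose function takes its values in $\{\emptyset\}\cup\bigcup\ran g$. So $\in^*$ is set-like modulo $=^*$.

\begin{defn}
A \emph{descent} for $M$ is a sequence $\langle (f_n,y_n) : n<\omega\rangle$ of such pairs, lying in a generic extension of $V$, such that each $f_n$ is ordinal-valued and $(f_{n+1},y_{n+1})\in^*(f_n,y_n)$ for all $n$. We call $M$ \emph{precipitous} if no generic extension contains a descent for $M$.
\end{defn}

Suppose that $M$ is precipitous. Then $\in^*$ is wellfounded in every $V[H]$. Otherwise we could force over $V[H]$ to add a descending sequence through a set with no minimal element, and composing the functions with the rank function would give a descent. In particular, the ordinal-valued pairs modulo $=^*$ are wellordered in type $\Ord$.

\begin{lem}\label{lem-descent}
Let $\mathcal F$ be a set of functions from $\bbR$ to $\Ord$, and let $\mathcal T$ be a set of trees on $\omega\times\omega\times\Ord$. Assume either that $\DC$ holds, or that $\DC_\bbR$ holds and $\mathcal F\times\mathcal T$ is a surjective image of $\gamma\times\bbR$ for some ordinal $\gamma$. Then no generic extension contains a sequence $\langle(f_n,y_n) : n<\omega\rangle$, with $f_n\in\mathcal F$ and $y_n$ a real, such that for each $n$ some $T\in\mathcal T$ satisfies
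\[ \p[T]^V\subseteq\{(a,b) : f_n(a)>f_{n+1}(b)\}\quad\text{and}\quad (y_n,y_{n+1})\in\p[T].\]
\end{lem}

\begin{proof}
Suppose that there is such a sequence. After collapsing $\mathcal T$ we can choose suitable trees $T_n$, and then branches $(y_n,y_{n+1},w_n)\in[T_n]$.

In $V$, let $S$ be the tree of finite approximations to such an array. A node of length $k$ specifies $f_n$, $T_n$, $y_n\res k$ and $w_n\res k$ for $n<k$. For $n+1<k$ we require the displayed inclusion for $T_n$, and also $(y_n\res k,y_{n+1}\res k,w_n\res k)\in T_n$. As $S$ has a branch in a generic extension, it has no rank function. Hence in $V$ it has a nonempty subtree without terminal nodes.

Under $\DC$ this subtree has a branch. Under the other hypothesis, pull the subtree back to a tree on $\gamma'\times\bbR$ for some ordinal $\gamma'$, and at each step allow only the least ordinal for which there is a continuation. What remains is isomorphic to a tree on $\bbR$ without terminal nodes, so it has a branch by $\DC_\bbR$.

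A branch of $S$ in $V$ gives functions $f'_n$ and reals $y'_n\in V$ with $f'_n(y'_n)>f'_{n+1}(y'_{n+1})$ for all $n$, which is impossible.
\end{proof}

\begin{cor}\label{cor-DC}
If $\DC$ holds, then $M$ is precipitous.
\end{cor}

\begin{proof}
Suppose that $\bbP$ adds a descent. By Collection, some set $\mathcal T$ contains, for each $R\subseteq\bbR^2$ in $\Gamma$, the first member of a $\bbP$-absolutely complementing pair for $R$. Apply Lemma \ref{lem-descent} with $\mathcal F$ large enough to contain the functions of the descent.
\end{proof}

\section{Canonical models in generic extensions}\label{sec-models}

Following \cite[Section 4]{LSW}, for $\Gamma\subseteq\uB$ we let $F\res\Gamma$ be the class of tuples $(A,\bbP,p,\dot x)$ such that $A\in\Gamma$ and $p\in\bbP$ forces the real $\dot x$ into the canonical expansion of $A$. We write $L^F(\Gamma)$ for the model constructed from $V_\omega\cup\bbR\cup\Gamma\cup\{\Gamma\}$ relative to $F\res\Gamma$.

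A \emph{semiscale} on $A$ is a sequence of maps $\varphi_n\colon A\to\Ord$ such that $A$ contains the limit of every convergent sequence from $A$ along which each $\varphi_n$ is eventually constant. Its \emph{code} is the set of $(\bar n,a,b)$ with $a,b\in A$ and $\varphi_n(a)\le\varphi_n(b)$. Leftmost branches show that Suslin sets have semiscales and that Suslin relations can be uniformized.

\begin{fact}[{\cite[Theorem 4.2 and Lemma 4.3]{LSW}}]\label{fact-LF}
Let $\Gamma\subseteq\uB$.
\begin{enumerate}
\item If $\Gamma$ is closed under complements, and each member of $\Gamma$ has a semiscale coded by a continuous preimage of a member of $\Gamma$, then $L^F(\Gamma)\models\Gamma\subseteq\uB$.
\item If $N$ is an inner model with $\bbR\cup\Gamma\cup\{\Gamma\}\subseteq N$ and $N\models\Gamma\subseteq\uB$, then $(F\res\Gamma)^N=(F\res\Gamma)\cap N$. Hence $L^F(\Gamma)^N=L^F(\Gamma)$.
\end{enumerate}
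\end{fact}

\begin{defn}
A class $\Gamma\subseteq\uB$ is \emph{exact} if $\pow(\bbR)\cap L^F(\Gamma)=\Gamma$ and $L^F(\Gamma)$ satisfies $\AD+{}$``every set of reals is universally Baire.'' An exact class $\Gamma$ is \emph{precipitous} if $L^F(\Gamma)$ is.
\end{defn}

If $\Gamma$ is exact, then by Fact \ref{fact-LF}(2) the model $L^F(\Gamma)$ satisfies $V=L^F(\pow(\bbR))$, and hence $V=\HOD_{\pow(\bbR)}$. All of its sets of reals are Suslin there. So it satisfies uniformization and $\DC_\bbR$, and also $\ADR$ by the theorem of Martin and Woodin \cite[Theorem 13.1]{LarAD}.

We let $(\dagger)$ be the sentence
\[ \text{``$\Theta$ is regular or has cofinality $\omega$.''} \]

\begin{thm}\label{thm-ult}
Let $\Gamma$ be exact and precipitous, and let $H$ be generic.
\begin{enumerate}
\item In $V[H]$, the class $\Gamma_H$ is exact and precipitous.
\item If $L^F(\Gamma)\models(\dagger)$, then there is an elementary embedding $j\colon L^F(\Gamma)\to L^F(\Gamma_H)^{V[H]}$ which fixes each real and sends each $A\in\Gamma$ to $A^H$.
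\item If $\bbR^V$ is countable in $V[H]$, then $L^F(\Gamma_H)^{V[H]}\models(\dagger)$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. Put $M=L^F(\Gamma)$. Ordinal definability, cofinality, Wadge rank and $\Theta$ are computed in $M$ unless we say otherwise. We use Wadge's lemma and the fact that the Wadge hierarchy has length $\Theta$ under $\AD+\DC_\bbR$ (see \cite{LarAD}). Let $\Gamma\res\theta$ consist of the members of $\Gamma$ of Wadge rank less than $\theta$.

For $\alpha<\Theta$, let $\cO_\alpha$ be the class of sets which are ordinal definable from a real and a set of Wadge rank at most $\alpha$. If $B$ has Wadge rank $\alpha$, then $\cO_\alpha$ is the class of sets ordinal definable from $B$ and a real. So there is a surjection of $\Ord\times\bbR$ onto $\cO_\alpha$ definable in $M$ from $B$.

Let $h(\alpha)$ be the least $\beta$ such that $\Gamma\res\beta$ contains every set of reals in $\cO_\alpha$, and contains a code for a semiscale on each set of Wadge rank at most $\alpha$. Put
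\[ C=\{\theta\le\Theta : \theta>0\text{ and }h(\alpha)<\theta\text{ for all }\alpha<\theta\},\]
and for $\theta\in C$ put $N_\theta=L^F(\Gamma\res\theta)^M$.

\begin{lem}\label{lem-C}
The set $C$ is closed and contains $\Theta$, and $N_\Theta=M$. If $\cf(\Theta)>\omega$, then $C\cap\Theta$ is unbounded in $\Theta$. For each $\theta\in C$,
\begin{enumerate}
\item $N_\theta\subseteq\bigcup_{\alpha<\theta}\cO_\alpha$ and $\pow(\bbR)\cap N_\theta=\Gamma\res\theta$;
\item $N_\theta$ satisfies $\AD+{}$``every set of reals is universally Baire''${}+V=L^F(\pow(\bbR))$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $h(\alpha)<\Theta$. Fix $B$ of Wadge rank $\alpha$. If the sets of reals in $\cO_\alpha$ had unbounded Wadge ranks, then all of $\Gamma$ would be in $\cO_\alpha$. The relation ``$b$ is not ordinal definable from $B$ and $a$'' is total, as $\bbR$ is not wellorderable in $M$. A function $u$ uniformizing it would be ordinal definable from $B$ and some real $r$. Then so would $u(r)$, a contradiction.

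Next, fix semiscales on $B$ and its complement. Composing them with continuous functions gives semiscales on all sets of rank at most $\alpha$, whose codes are continuous preimages of the two original codes. Thus $h(\alpha)<\Theta$. Since $h$ is nondecreasing and $h(\alpha)>\alpha$, the claims about $C$ follow.

Each element of $N_\theta$ is ordinal definable from finitely many members of $\bbR\cup\Gamma\res\theta$, and so lies in $\cO_\alpha$ for some $\alpha<\theta$. This gives (1). The model $N_\theta$ satisfies $\AD$ because strategies are coded by reals. The rest of (2) is Fact \ref{fact-LF}, applied in $M$.
\end{proof}

The next definition picks out the supremum of the images of the ordinals below $\Theta$ in the generic ultrapower.

\begin{defn}
A \emph{gauge} is a pair $(e,x_0)$, with $e\colon\bbR^V\to C$ in $M$ and $x_0\in\bbR_H$, satisfying the following.
\begin{itemize}
\item[(G1)] For each $\alpha<\Theta$, the condition $\alpha<e(a)$ holds at $x_0$.
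\item[(G2)] If $g\colon\bbR^V\to\Ord$ is in $M$ and $g(b)<e(a)$ holds at $(x_0,y)$, then there is $\alpha<\Theta$ such that $g(b)<\alpha$ holds at $y$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem-gauge}
There is a gauge. Moreover:
\begin{enumerate}
\item If $M\models(\dagger)$, then $e$ can be taken to be the constant function with value $\Theta$.
\item If $M\not\models(\dagger)$ and $\bbR^V$ is countable in $V[H]$, then there is a gauge such that $\cf(e(a))=\omega$ holds at $x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), only (G2) needs checking. If $\Theta$ is regular, then every function in $M$ from a set of reals into $\Theta$ is bounded. If $\cf(\Theta)=\omega$, apply Lemma \ref{lem-hom}(2) to the sets $\{b : g(b)<\alpha_n\}$, where $\langle\alpha_n : n<\omega\rangle\in M$ is cofinal in $\Theta$.

Now assume that $(\dagger)$ fails. By precipitousness, the constant functions with values below $\Theta$ have a least upper bound $(e_0,x_0)$ among the ordinal-valued pairs. We may assume that $e_0(a)\le\Theta$ for all $a$. Let $e(a)$ be the largest member of $C$ which is at most $e_0(a)$, or $\min C$ if there is none. For each $\theta\in C\cap\Theta$, the condition $\theta\le e(a)\le e_0(a)$ holds at $x_0$. Since $C\cap\Theta$ is unbounded, $(e,x_0)$ is also a least upper bound. This gives (G1) and (G2).

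For (2), since $\Theta$ is singular there is a function $\rho\colon\bbR^V\to C\cap\Theta$ in $M$ with cofinal range. Choose $x_0$ with $\{(x_0)_n : n<\omega\}=\bbR^V$, and put
\[ e(a)=\sup_{n<\omega}\rho((a)_n).\]
Then $e(a)\in C$. For each $n$ let $\alpha_n=\rho((x_0)_n)$. As $(x_0)_n\in V$, Lemma \ref{lem-hom}(1) shows that $\rho((a)_n)=\alpha_n$ holds at $x_0$. The $\alpha_n$ are cofinal in $\Theta$, so (G1) holds.

If $g(b)<e(a)$ holds at $(x_0,y)$, then by Lemma \ref{lem-hom}(2) there is an $n$ such that $g(b)<\rho((a)_n)$ holds there. So $g(b)<\alpha_n$ holds at $y$, which proves (G2).

Finally, by (G1) each of the conditions $\rho((a)_n)<e(a)$ holds at $x_0$. By Lemma \ref{lem-hom}(2) their conjunction does too, and it implies $\cf(e(a))=\omega$.
\end{proof}

Fix a gauge $(e,x_0)$. A \emph{seed} is a real of the form $\langle x_0,y\rangle$ with $y\in\bbR_H$. For $c=\langle a,b\rangle\in\bbR^V$, write $N^c$ for $N_{e(a)}$. Let $\cU$ be the class of pairs $(f,z)$ such that $z$ is a seed, $f\in M$, and $f(c)\in N^c$ for all $c\in\bbR^V$. By pairing the second components of seeds, any finitely many members of $\cU$ can be replaced with equivalent members having a common seed.

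\begin{lem}\label{lem-los}
For each formula $\varphi$ and all $(f_1,z),\dots,(f_k,z)\in\cU$, the structure $(\cU,=^*,\in^*)$ satisfies $\varphi[(f_1,z),\dots,(f_k,z)]$ if and only if the condition $N^c\models\varphi[f_1(c),\dots,f_k(c)]$ holds at $z$.
\end{lem}

\begin{proof}
We use induction on $\varphi$. Atomic formulas and connectives are handled by Lemma \ref{lem-hom}(1). If an existential formula has a witness in $\cU$, we pass to a common seed and apply the induction hypothesis.

For the converse, let $X$ be the set of $c$ such that $N^c\models\exists v\,\psi[v,\vec f(c)]$, and suppose that $z\in X^H$. For $c\in X$, let $g(c)$ be the least $\alpha$ such that $N^c\cap\cO_\alpha$ contains a witness. Put $g(c)=0$ for other $c$. By Lemma \ref{lem-C}(1), $g(\langle a,b\rangle)<e(a)$ for all $a$ and $b$. Since $z$ is a seed, $g(c)<e(a)$ holds at $(x_0,z)$. So (G2) gives $\alpha<\Theta$ such that $z\in Y^H$, where
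\[ Y=\{c\in X : g(c)<\alpha\}.\]

Let $\tau\colon\Ord\times\bbR\to\cO_\alpha$ be a surjection definable in $M$ from parameters. For $c\in Y$, let $\xi(c)$ be the least $\xi$ such that $\tau(\xi,d)$ is a witness in $N^c$ for some real $d$. By uniformization, $M$ has a function $c\mapsto d(c)$ choosing such a real for $\xi(c)$. Put $v(c)=\tau(\xi(c),d(c))$ for $c\in Y$, and $v(c)=\emptyset$ otherwise. Then $(v,z)\in\cU$, and it is a witness by the induction hypothesis.
\end{proof}

By Lemma \ref{lem-los}, $\cU$ satisfies $\ZF$. It is wellfounded and set-like, so in $V[H]$ it collapses to a transitive class $N$. The constant ordinal-valued functions show that $N$ contains all ordinals. We write $[f,z]$ for the image of $(f,z)$.

\begin{lem}\label{lem-reals}
The reals of $N$ are $\bbR_H$, and its sets of reals are the members of $\Gamma_H$.
\end{lem}

\begin{proof}
Each natural number is represented by its constant function. Let $q(\langle a,b\rangle)=b$. The condition $b(n)=m$ holds at $y$ exactly when $y(n)=m$, so $[q,\langle x_0,y\rangle]=y$. Hence $\bbR\cap N=\bbR_H$.

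If $[f,z]$ is a set of reals, we may assume that each $f(c)$ is one. Put $A=\{\langle c,b\rangle : b\in f(c)\}$, a member of $\Gamma$. Then $y\in[f,z]$ if and only if $b\in f(c)$ holds at $(z,y)$. That is,
\begin{equation}\label{eq-section}
[f,z]=(A^H)_z.
\end{equation}
Conversely, let $B\in\Gamma$ and $x\in\bbR_H$. Put $f(\langle a,b\rangle)=B_b$ if $B\in\Gamma\res e(a)$, and $f(\langle a,b\rangle)=\emptyset$ otherwise. Sections of $B$ are continuous preimages of $B$, so $(f,\langle x_0,x\rangle)\in\cU$. By (G1) and \eqref{eq-section}, this pair represents $(B^H)_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ult}]
By Lemmas \ref{lem-C} and \ref{lem-los}, $N$ satisfies $\AD+{}$``every set of reals is universally Baire''${}+V=L^F(\pow(\bbR))$. We have $\Gamma_H\subseteq\uB^{V[H]}$. So Lemma \ref{lem-reals} and Fact \ref{fact-LF}(2), applied in $V[H]$, give
\[ N=L^F(\Gamma_H)^N=L^F(\Gamma_H)^{V[H]}.\]
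Thus $\Gamma_H$ is exact, and $N$ does not depend on the gauge.

To see that $N$ is precipitous in $V[H]$, suppose that $\langle(f'_n,y_n) : n<\omega\rangle$ is a descent for $N$ in $V[H][K]$. Forcing further if necessary, choose representatives $f'_n=[f_n,z_n]$ such that every $f_n(c)$ is a function from $\bbR^V$ to $\Ord$. Put $g_n(\langle c,a\rangle)=f_n(c)(a)$ and
\[ R_n=\{(c,d,a,b) : f_n(c)(a)>f_{n+1}(d)(b)\}\in\Gamma.\]
By Lemma \ref{lem-los}, the set $\{(x,y) : f'_n(x)>f'_{n+1}(y)\}$ is the section of $R_n^H$ at $(z_n,z_{n+1})$. By \eqref{eq-twostep}, we get $(z_n,z_{n+1},y_n,y_{n+1})\in R_n^{H*K}$. So the pairs $(g_n,\langle z_n,y_n\rangle)$ form a descent for $M$, a contradiction. This proves (1).

For (2), use the gauge of Lemma \ref{lem-gauge}(1), so that $N^c=M$ for all $c$. Let $j(v)$ be the element of $N$ represented by the constant function with value $v$. Then $j$ is elementary by Lemma \ref{lem-los}, and so fixes each real. By \eqref{eq-section}, $j(A)=A^H$ for $A\in\Gamma$.

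If $M\models(\dagger)$, then (3) follows from (2). Otherwise use the gauge of Lemma \ref{lem-gauge}(2). By Lemma \ref{lem-los}, it suffices to show that $N_\theta\models(\dagger)$ whenever $\theta\in C$ has cofinality $\omega$ in $M$. The Wadge hierarchy of $N_\theta$ has length $\theta$, so $\theta=\Theta^{N_\theta}$. Suppose that $\nu=\cf^{N_\theta}(\theta)$ is less than $\theta$. Then $N_\theta$ contains a surjection $s\colon\bbR\to\nu$, and $\cf^M(\nu)=\omega$. By countable choice for reals in $M$, there is a real $a$ such that $\langle s((a)_n) : n<\omega\rangle$ is cofinal in $\nu$. This sequence is in $N_\theta$, where $\nu$ is regular. So $\nu=\omega$.
\end{proof}

\section{A sealed model of $\ZF+\ADR+{}$``every set of reals is universally Baire''}\label{sec-main}

Assume $\ZFC$. Let $\lambda$ be a limit of Woodin cardinals and of strong cardinals, and let $G\subseteq\Col(\omega,{<}\lambda)$ be generic. Put
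\[ \bbR^*_G=\bigcup_{\xi<\lambda}\bbR^{V[G\res\xi]},\qquad W=V(\bbR^*_G)=\HOD^{V[G]}_{V\cup\bbR^*_G\cup\{\bbR^*_G\}}.\]
The class $\Hom^*_G$ consists of the sets $\p[T]\cap\bbR^*_G$, where $T$ belongs to a pair of trees in some $V[G\res\xi]$, $\xi<\lambda$, which is absolutely complementing there for all posets of size less than $\lambda$. In our terminology, the Main Theorem of \cite{LSW} and its proof give the following.

\begin{fact}[Larson--Sargsyan--Wilson]\label{fact-LSW}
In $W$, the class $\Hom^*_G$ is equal to $\uB$ and is exact.
\end{fact}

\begin{mainthm*}
Let $\lambda$ be a limit of Woodin cardinals and of strong cardinals, let $G\subseteq\Col(\omega,{<}\lambda)$ be $V$-generic, and let $W=V(\bbR^*_G)$. For each set-generic extension $W[H]$ of $W$, put
\[ \cM_H=L^F\big((\Hom^*_G)_H\big)^{W[H]},\]
a model containing all reals of $W[H]$. Then the following hold for every $H$.
\begin{enumerate}
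\item $\cM_H\models\ADR$.
\item $\pow(\bbR)^{\cM_H}=(\Hom^*_G)_H$.
\item $\cM_H\models{}$``every set of reals is universally Baire.''
\item $\cM_H\models V=\HOD_{\pow(\bbR)}$.
\item The following are equivalent.
\begin{enumerate}
\item For every $W[H]$-generic $K$ there is an elementary embedding $j\colon\cM_H\to\cM_{H*K}$ which fixes each real and sends each set of reals $B$ to $B^K$.
\item For every $W[H]$-generic $K$, the models $\cM_H$ and $\cM_{H*K}$ have the same theory.
\item In $\cM_H$, $\Theta$ is regular or has cofinality $\omega$.
\end{enumerate}
\item The conditions in \textup{(5)} hold whenever $\bbR^*_G$ is countable in $W[H]$.
\end{enumerate}
Moreover, $\cM_H$ is contained in every inner model of $W[H]$ which has $\bbR_H$ and $(\Hom^*_G)_H$ as elements and in which each member of $(\Hom^*_G)_H$ is universally Baire.
\end{mainthm*}

For trivial $H$, parts (1)--(4) are the four numbered conclusions of the Main Theorem of \cite{LSW}. The only ingredient still missing from the proof is Lemma \ref{lem-prec}, which says that $\Hom^*_G$ is precipitous in $W$.

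\begin{proof}[Proof of the Main Theorem, given Lemma \ref{lem-prec}]
By Fact \ref{fact-LSW} and Theorem \ref{thm-ult}(1), applied in $W$, the class $(\Hom^*_G)_H$ is exact and precipitous in $W[H]$. Exactness gives (1)--(4), and the minimality statement is Fact \ref{fact-LF}(2).

Theorem \ref{thm-ult} can now be applied in $W[H]$, and $((\Hom^*_G)_H)_K=(\Hom^*_G)_{H*K}$. Part (2) of that theorem shows that (c) implies (a). Clearly (a) implies (b). If $K$ makes $\bbR_H$ countable, then $\cM_{H*K}\models(\dagger)$ by part (3) of that theorem, so (b) implies (c). Finally, (6) is Theorem \ref{thm-ult}(3) applied in $W$.
\end{proof}

\begin{rem}\label{rem-VG}
By a theorem of Grigorieff \cite{Gri}, $V[G]$ is a set-generic extension of $W$. So the Main Theorem applies to $V[G]$ and to all of its set-generic extensions. If $\lambda$ is singular, as the least such cardinal is, then $\bbR^*_G$ is countable in $V[G]$. In that case the model of $V[G]$ itself is already sealed.
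\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-con}]
Assume theory (1), and let $W[H]$ be a generic extension of $V[G]$ in which $\bbR^*_G$ is countable. By the Main Theorem, $W[H]$ satisfies theory (3), as witnessed by $(\Hom^*_G)_H$.

We claim that $\cM_H$ satisfies theory (2). It satisfies $(\dagger)$, $V=L^F(\pow(\bbR))$, and ``$\pow(\bbR)$ is exact.'' By Theorem \ref{thm-ult}(2), it remains to see that it satisfies ``$\pow(\bbR)$ is precipitous.'' Suppose that a condition $p$ in a poset of $\cM_H$ forces over $\cM_H$ that there is a descent. Let $K\ni p$ be generic over $W[H]$. By Fact \ref{fact-LF}(2), canonical expansions computed in $\cM_H[K]$ are restrictions of those computed in $W[H][K]$. So $W[H][K]$ contains a descent for $\cM_H$, contrary to the precipitousness of $\cM_H$ in $W[H]$.

Conversely, each of theories (2) and (3) gives an inner model of $\ZF+\AD+{}$``every set of reals is universally Baire.'' M\"uller \cite{Mul} showed that the consistency of that theory implies the consistency of theory (1).
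\end{proof}

\section{Precipitousness of $\Hom^*_G$}\label{sec-prec}

We keep the notation of Section \ref{sec-main}. When $\lambda$ is singular, $\DC$ fails in $W$, so Corollary \ref{cor-DC} is not available there. Instead we reflect a descent into $V$, where Choice holds. We use the following consequence of the $\bbR$-genericity iterations of \cite[Sections 6 and 7]{LSW}.

\begin{fact}\label{fact-it}
Let $\gamma$ be a limit ordinal of cofinality greater than $\lambda$, and let $k\subseteq\Col(\omega,\bbR)$ be $V$-generic. In $V[k]$ there are a countable transitive set $P$, an elementary embedding $\pi\colon P\to V_\gamma$ with $\lambda\in\ran\pi$, and a symmetric extension $\bar W$ of $P$ at $\pi^{-1}(\lambda)$ whose set of reals is $\bbR^V$, with the following properties.
\begin{enumerate}
\item $L^F(\uB)^{\bar W}\in V$.
\item Let $A\in\uB^{\bar W}$ and let $\bbP$ be a poset in $\bar W$. Then there are a pair $(\bar S,\bar T)$ which is $\bbP$-absolutely complementing for $A$ in $\bar W$, and a tree $S\in V$ with $\p[S]^V=A$, such that $\pi$ maps each node of $\bar S$ to a node of $S$.
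\end{enumerate}
\end{fact}

Here $P$ is the last model $P_\omega$ of a realizable $\bbR$-genericity iteration of a countable hull of $V_\gamma$, as constructed in the proof of \cite[Lemma 6.6]{LSW}, and $\pi$ is its realization map $\pi_\omega$. Property (1) is given by \cite[Lemma 7.5]{LSW}. Property (2) is established in the proof of \cite[Lemma 7.3]{LSW}. Since it is not part of the statement of that lemma, we recall the argument in the notation used there.

By \cite[Lemma 5.5]{LSW}, there is $\eta\in P$ such that, in $\bar W$, every pair that is absolutely complementing for wellordered posets of size less than $\eta$ is $\bbP$-absolutely complementing. Take $j$ so large that $\eta=i_{j,\omega}(\bar\eta)$ for some $\bar\eta$, and $A$ is the expansion of $i^*_{j,\omega}(A_j)$ for some $A_j\in\uB^{P_j[g_{j-1}]}$. Then \cite[Lemma 7.2]{LSW} gives an $\bar\eta$-absolutely complementing pair $(S_j,T_j)$ for $A_j$ in $P_j[g_{j-1}]$, whose restrictions to finitely many levels lie in $P_j$, such that
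\[ S=\bigcup_n\pi_j(S_j\res n)\quad\text{and}\quad T=\bigcup_n\pi_j(T_j\res n)\]
project to complements in $V$. Let $(\bar S,\bar T)=i^*_{j,\omega}(S_j,T_j)$. As $\pi\circ i_{j,\omega}=\pi_j$, the map $\pi$ sends $\bar S$ into $S$ and $\bar T$ into $T$. So $A\subseteq\p[S]$ and $\bbR^V\setminus A\subseteq\p[T]$, and therefore $\p[S]^V=A$.

\begin{lem}\label{lem-prec}
In $W$, the class $\Hom^*_G$ is precipitous.
\end{lem}

\begin{proof}
Suppose not. By Fact \ref{fact-LSW}, $W$ satisfies the sentence ``$\uB$ is exact, and some poset adds a descent for $L^F(\uB)$.'' By homogeneity, the empty condition of $\Col(\omega,{<}\lambda)$ forces this about the symmetric extension. Choose $\gamma$ of cofinality greater than $\lambda$ such that $V_\gamma$ is $\Sigma_n$-elementary in $V$ for a sufficiently large $n$. Take $k$, $P$, $\pi$ and $\bar W$ as in Fact \ref{fact-it}. Then $\bar W$ satisfies the same sentence.

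Let $\bar M=L^F(\uB)^{\bar W}$. Since $\bar W$ is countable in $V[k]$, there are a poset $\bbP\in\bar W$ and a $\bar W$-generic filter $\bar H\subseteq\bbP$ in $V[k]$ such that $\bar W[\bar H]$ contains a descent $\langle(f_n,y_n) : n<\omega\rangle$ for $\bar M$.

By Fact \ref{fact-it}(1), the set $\mathcal F$ of functions from $\bbR^V$ to $\Ord$ in $\bar M$ belongs to $V$. For each $n$, the set
\[ R_n=\{(a,b)\in\bbR^V\times\bbR^V : f_n(a)>f_{n+1}(b)\}\]
is in $\bar M$, and so is universally Baire in $\bar W$. Let $\bar S_n$ and $S_n$ be given by Fact \ref{fact-it}(2) for $R_n$ and $\bbP$. By the definition of a descent, $(y_n,y_{n+1})\in\p[\bar S_n]$. Applying $\pi$ to the nodes of a witnessing branch gives $(y_n,y_{n+1})\in\p[S_n]$ in $V[k]$, while $\p[S_n]^V=R_n$.

This contradicts Lemma \ref{lem-descent}, applied in $V$ to $\mathcal F$ and the set of all trees on $\omega\times\omega\times\gamma$.
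\end{proof}

The proof of the Main Theorem is now complete.

\section{The models $L(A,\bbR)$}\label{sec-LAR}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
Every set of reals is Suslin, so uniformization and $\DC_\bbR$ hold. Thus Sections \ref{sec-exp} and \ref{sec-ult} apply with $M=V$. Part (1) is Lemma \ref{lem-hom}(3).

For part (2), let $N=L(A,\bbR)$, and fix a surjection $\tau\colon\Ord\times\bbR\to N$ definable in $N$ from $A$. For generic $H$, let $\cU_H$ be the class of pairs $(f,x)$, where $f\in N$ has domain $\bbR^V$ and $x\in\bbR_H$. We equip $\cU_H$ with $=^*$ and $\in^*$.

We first show that no descent consists of functions from $N$. Every set in $N$ is ordinal definable there from $A$ and a real, so uniformization fails in $N$, as in the proof of Lemma \ref{lem-C}. Hence there is a set of reals $B\notin N$. By Wadge's lemma, every subset of $\bbR^2$ in $N$ is a continuous preimage of $B$.

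Suppose that $\bbP$ adds such a descent, and fix a $\bbP$-absolutely complementing pair $(T,\tilde T)$ for $B$. For each real $r$ coding a continuous $u_r\colon\bbR^2\to\bbR$, let $T_r$ be the natural tree projecting to $u_r^{-1}[\p[T]]$ in all generic extensions. By Lemma \ref{lem-hom}(1), $T_r$ projects to the canonical expansion of $u_r^{-1}[B]$ in the $\bbP$-extension. The trees $T_r$ are indexed by reals, and the functions of the descent lie in $\tau[\gamma\times\bbR]$ for some $\gamma$. This contradicts Lemma \ref{lem-descent}. As in Section \ref{sec-ult}, it follows that $\cU_H$ is wellfounded and set-like.

Next we show that $\cU_H\models\varphi[(f_1,x),\dots,(f_k,x)]$ if and only if $N\models\varphi[\vec f(a)]$ holds at $x$. As in Lemma \ref{lem-los}, only the production of existential witnesses needs an argument. Suppose that $N\models\exists v\,\psi[v,\vec f(a)]$ holds at $x$. Let $\xi(a)$ be the least $\xi$ such that some $\tau(\xi,b)$ is a witness for $a$, or $0$ if there is none. Put
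\[ R=\{(a,b) : N\models\psi[\tau(\xi(a),b),\vec f(a)]\}.\]
Then $x\in(\dom R)^H$, so by Lemma \ref{lem-hom}(3) there is $y\in\bbR_H$ with $(x,y)\in R^H$. The function $v(\langle a,b\rangle)=\tau(\xi(a),b)$ belongs to $N$. By the induction hypothesis, $(v,\langle x,y\rangle)$ is a witness in $\cU_H$.

Thus $\cU_H$ collapses to an inner model of $V[H]$. As in Lemma \ref{lem-reals}, the pair $(\mathrm{id},y)$ represents $y$, and the constant function with value $A$ represents $A^H$. So this inner model is $L(A^H,\bbR_H)$. The same is true for $H*K$.

Finally, whether a condition holds at $x\in\bbR_H$ is the same in $V[H]$ and $V[H*K]$. So the inclusion of $\cU_H$ in $\cU_{H*K}$ is elementary, and it induces the required embedding.
\end{proof}

\begin{rem}
Assume $\ZF+\AD+{}$``every set of reals is universally Baire.'' By Fact \ref{fact-LF}(1), $\pow(\bbR)$ is exact. If $\DC$ holds, then it is precipitous by Corollary \ref{cor-DC}. So Theorem \ref{thm-ult} extends Theorem \ref{thm-conj}(2) from the models $L(A,\bbR)$ to $L^F(\pow(\bbR))$ whenever $\DC$ holds and that model satisfies $(\dagger)$. We leave open whether $\DC$ can be dropped here. Lemma \ref{lem-prec} shows that it is not needed for the models of the Main Theorem.
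\end{rem}

\end{document}
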